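\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\cx{{\mathbb X}}\def\rr{{\mathbb R}}\def\zz{{\mathbb Z}}\def\nn{{\mathbb N}}
\def\cp{{\mathcal P}}\def\cq{{\mathcal Q}}\def\cd{{\mathcal D}}\def\cm{{\mathcal M}}
\def\one{\mathbf 1}\def\ls{\lesssim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Polynomials on Spaces of Homogeneous Type and (Weak) Hardy Spaces for All Exponents: Decompositions, Real Interpolation, and Calder\'on--Zygmund Operators
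\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 30L99, 41A17, 42B20, 42B25.\endgraf
{\it Key words and phrases.} space of homogeneous type, polynomial, Markov inequality, Hardy space, vanishing moment.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a general space of homogeneous type, Hardy spaces have been available only for exponents above a threshold $\omega/(\omega+\eta)$, because there were no polynomials with which to state higher moment conditions. We prove that every unbounded space of homogeneous type without point masses carries polynomials of all degrees. They form a finitely generated algebra, satisfy Remez and Markov inequalities on every ball, and approximate suitable cutoff functions to every order. We use them to construct the Hardy space $H_X$ and the weak Hardy space $WH_X$ for ball quasi-Banach function spaces $X$ with any positive lower exponent, and in particular $H^p$ for every $p\in(0,\infty)$. We obtain maximal function and atomic characterizations, real interpolation, and critical estimates for Calder\'on--Zygmund operators of every order. Above the threshold these are the known spaces. Below it they depend on the choice of polynomials, as they already do on $\rr^2$. No group structure, heat kernel, or reverse doubling condition is assumed.
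\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy spaces $H^p(\rr^n)$ of Fefferman and Stein \cite{fs} exist for every $p>0$. As $p$ decreases, their atoms must annihilate polynomials of higher and higher degree \cite{la}. Coifman and Weiss \cite{cw} carried the theory to spaces of homogeneous type, using atoms that annihilate constants. Such atoms suffice only for $p$ near $1$.

Much work has gone into finding the range in which they suffice. Maximal function characterizations go back to Mac\'ias and Segovia \cite{ms2} and to Uchiyama \cite{u}. Alvarado and Mitrea \cite{am} found the sharp range on Ahlfors regular spaces. Using the wavelets of Auscher and Hyt\"onen \cite{ah} (see also \cite{ht}), He et al.\ \cite{he} removed the reverse doubling condition. Yan et al.\ \cite{yan} and Sun, Yang, and Yuan \cite{syy} then treated the spaces $H_X$ and $WH_X$ associated with a ball quasi-Banach function space $X$. Their results require that the lower exponent $p_-$ of $X$ satisfy
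\begin{equation}\label{old}
p_->\frac{\omega}{\omega+\eta},
\end{equation}
where $\omega$ is the upper dimension and $\eta$ is a H\"older exponent of the space. The recent monograph \cite{zhu} optimizes $\eta$ but keeps a restriction of this form. In \cite[Remarks 3.5 and 5.10]{syy}, the bound \eqref{old} is attributed to the lack of derivatives and polynomials and is suggested to be best possible.

To our knowledge, the theories that reach all $p>0$ start from an additional structure. Examples are homogeneous groups \cite{fos}, ellipsoid covers of $\rr^n$ \cite{dpw}, subsets of $\rr^n$ that preserve Markov's inequality \cite{jsw,jw}, and operators with Gaussian heat kernels \cite{dkkp}.

In this article we show that the missing structure always exists. Our main result, Theorem \ref{main}, concerns an arbitrary unbounded, uniformly perfect, doubling metric space. It provides finite-dimensional spaces of locally Lipschitz functions
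$$\rr=\cp_0\subset\cp_1\subset\cp_2\subset\cdots,\qquad \cp_l\cp_m\subset\cp_{l+m},$$
which satisfy Remez and Markov inequalities uniformly on all balls. Moreover, every ball of radius $r$ has a cutoff function which, for every $N$ and on every ball of radius $s$, is within $C_N(s/r)^N$ of $\cp_{N-1}$. Every space considered in \cite{syy} becomes such a metric space after a change of distance that preserves balls, up to constants in measure, and preserves the threshold \eqref{old}. As a consequence, we replace \eqref{old} by
$$p_->0$$
in the maximal function characterizations, the atomic characterization by bounded atoms, and the real interpolation theorem. The new scale agrees with the known one in the range \eqref{old}. Outside that range it is not determined by the distance and the measure up to equivalence; Remark \ref{choice} shows that this is true of the Euclidean spaces too.

The main difficulty is to make the polynomials Lipschitz, which is what yields agreement on the whole range \eqref{old}. A doubling space need not have bi-Lipschitz coordinates, and Assouad's embedding \cite{as}, from which we borrow the use of colored nets, has only H\"older coordinates. If one adds a bump of fixed slope at every scale, the Lipschitz constants add up. We construct the coordinates one at a time, and insert a bump only where the new coordinate is nearly a linear combination of the earlier ones. A truncation whose gradient is a convex combination ensures that each increase of slope comes with a proportional decrease of an amplitude, so that the increases telescope. The amplitude decreases slowly, and this allows us to pass from degree one to all degrees by a Taylor expansion argument of the kind known for subsets of $\rr^n$ \cite{jsw,jw}. Once the polynomials are available, we adapt classical methods, which are credited where they are used.

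The article is organized as follows. Section \ref{sp} contains the change of distance and the facts we need about $X$. In Section \ref{spol} we construct the polynomials. Section \ref{sm} introduces $H_X$ and $WH_X$ and compares maximal functions (Theorem \ref{thmax}). Section \ref{sa} gives the atomic characterization (Theorems \ref{threc} and \ref{thdec}) and the comparison with the known spaces (Theorem \ref{thold}). Sections \ref{sr} and \ref{sc} treat real interpolation and Calder\'on--Zygmund operators, and Section \ref{sap} lists concrete spaces.

We end with some notation. All functions are real valued; the complex case follows by taking real and imaginary parts. For a set $E$, we write $\|f\|_E:=\sup_E|f|$, and $\Lip(f;E)$ is the Lipschitz constant of $f$ on $E$. Balls are open, and $\lambda B$ is the concentric dilate of $B$. A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. We write $a\ls b$ if $a\le Cb$ with $C$ independent of the functions, points, and radii involved, and $a\sim b$ if $a\ls b\ls a$.

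\section{Preliminaries}\label{sp}

\subsection{Spaces of Homogeneous Type}

Our standing assumptions are those of \cite{syy}. Thus $d$ is a quasi-metric on $\cx$ with quasi-triangle constant $A_0$, and its balls $B_d(x,r)$ form bases of open neighborhoods. The measure $\mu$ is Borel regular, $V_r(x):=\mu(B_d(x,r))$ is positive and finite, and
$$V_{\lambda r}(x)\ls\lambda^\omega V_r(x)\qquad(\lambda\ge1).$$
Points have measure zero and $\cx$ is unbounded, so that $\mu(\cx)=\infty$. Let $V(x,y):=V_{d(x,y)}(x)$; then $V(x,y)\sim V(y,x)$.

We fix any $\eta>0$ such that, for all $x$ and $r$, there is a function $\zeta_{x,r}$ with
\begin{equation}\label{zeta}
\one_{B_d(x,r)}\le\zeta_{x,r}\le\one_{B_d(x,2A_0r)},\qquad|\zeta_{x,r}(u)-\zeta_{x,r}(v)|\ls[d(u,v)/r]^\eta.
\end{equation}
The wavelet exponent used in \cite{syy} has this property \cite[Corollary 4.2]{ah}. If $d$ is a metric, we may take $\eta=1$. Let $Q:=\omega/\eta$, so that $\omega/(\omega+\eta)=Q/(Q+1)$. The next lemma is a version of the normalization of Mac\'ias and Segovia \cite{ms1} that keeps track of the exponent.

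\begin{lemma}\label{lerho}
There is a metric $\rho$ on $\cx$ with $\rho(x,y)^Q\sim V(x,y)$ whose balls satisfy $\mu(B(x,r))\sim r^Q$. It has the same open sets and bounded sets as $d$. Every $d$-ball is contained in a $\rho$-ball of comparable measure, and conversely.
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the supremum of $|f(x)-f(y)|$ over all $f$ such that $|f(u)-f(v)|\le V(u,v)^{1/Q}$ for all $u,v$. Then $\rho$ satisfies the triangle inequality and $\rho\le V^{1/Q}$. By doubling,
\begin{equation}\label{vol}
V_r(x)\min\{1,d(u,v)/r\}^\omega\ls V(u,v)\qquad\text{if }u\in B_d(x,2A_0r).
\end{equation}
Hence a fixed multiple of $V_r(x)^{1/Q}\zeta_{x,r}$ is allowed in the supremum. The choice $r=d(x,y)/(2A_0)$ gives $\rho\gtrsim V^{1/Q}$.

Given $x$ and $t>0$, choose $s$ with $V_s(x)<t\le V_{2s}(x)$. Then
$$B_d(x,s)\subset\{y:V(x,y)<t\}\subset B_d(x,2s),$$
and all three sets have measure comparable to $t$. Also, any ball $B_d(x,s)$ lies between $\{V(x,\cdot)<V_s(x)\}$ and $\{V(x,\cdot)\le V_s(x)\}$. The remaining assertions follow.
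\end{proof}

From now on, balls and Lipschitz constants refer to $\rho$. The Hardy--Littlewood maximal operators of $d$ and $\rho$ are pointwise comparable, and $\cm$ denotes either one. Since $\mu(B(x,r))\sim r^Q$, the space $(\cx,\rho)$ is \emph{doubling}: every ball is covered by a bounded number of balls of half its radius. It is also \emph{uniformly perfect}: there is a $\kappa\in(0,1)$ such that
\begin{equation}\label{up}
B(x,r)\setminus B(x,\kappa r)\ne\emptyset\qquad(x\in\cx,\ r>0).
\end{equation}

\subsection{Ball Quasi-Banach Function Spaces}

A \emph{ball quasi-Banach function space} is a quasi-normed lattice $X$ of measurable functions that has the Fatou property and contains the indicators of balls; see \cite[Definition 2.10]{syy}. Its elements are finite almost everywhere. For $a>0$, let
$$\|f\|_{X^a}:=\||f|^a\|_X^{1/a},\qquad\|f\|_{WX}:=\sup_{\lambda>0}\lambda\|\one_{\{|f|>\lambda\}}\|_X.$$
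Throughout, $X$ is such a space and satisfies the following condition, which is \cite[Assumption 4.1]{syy}.

\begin{assumption}\label{as}
There is a $p_-\in(0,\infty)$ such that, for all $t\in(0,p_-)$ and $s\in(1,\infty)$,
$$\Big\|\Big[\sum_j(\cm f_j)^s\Big]^{1/s}\Big\|_{X^{1/t}}\ls\Big\|\Big[\sum_j|f_j|^s\Big]^{1/s}\Big\|_{X^{1/t}}.$$
\end{assumption}

Then $X^a$ satisfies the same condition with $ap_-$. Taking $t=1/s$, we obtain, for all balls $B_j$ and all $\lambda_j\ge0$,
\begin{equation}\label{fs}
\Big\|\sum_j\lambda_j(\cm\one_{B_j})^s\Big\|_X\ls\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X\qquad\text{if }s>\max\{1,1/p_-\}.
\end{equation}
The next lemma collects \cite[Proposition 2.16, Theorem 4.4, Propositions 4.8(ii) and 2.14, and Theorem 6.1]{syy}, none of which requires \eqref{old}.

\begin{lemma}\label{lex}
\begin{enumerate}
\item[\rm(i)] $WX$ is a ball quasi-Banach function space satisfying Assumption \ref{as} with the same $p_-$.
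\item[\rm(ii)] $\|\one_\cx\|_X=\infty$.
\item[\rm(iii)] There is a $b\in(0,1]$ such that $\|\sum_j|f_j|\|_X^b\ls\sum_j\|f_j\|_X^b$.
\item[\rm(iv)] $(X,L^\infty)_{\theta,\infty}=WX^{1/(1-\theta)}$ for all $\theta\in(0,1)$.
\end{enumerate}
\end{lemma}

\section{Polynomial Structures}\label{spol}

This section uses no measure.

\begin{definition}\label{depol}
Let $\rr=\cp_0\subset\cp_1\subset\cdots$ be finite-dimensional spaces of functions on $\cx$ with $\cp_l\cp_m\subset\cp_{l+m}$. For $N\in\nn$, let
$$\osc_N(f;B):=\inf_{p\in\cp_{N-1}}\|f-p\|_B.$$
We call $\{\cp_m\}$ a \emph{polynomial structure} if the following hold for every ball $B=B(x,r)$, with constants independent of $B$.
\begin{enumerate}
\item[(P1)] $\|p\|_{2B}\le C_m\|p\|_B$ for all $p\in\cp_m$.
\item[(P2)] $\osc_N(p;B(x,s))\le C_{m,N}(s/r)^N\|p\|_B$ for all $p\in\cp_m$, $N\in\nn$, and $s\le r$.
\item[(P3)] There is a function $\chi_B$ with $\one_B\le\chi_B\le\one_{2B}$ and $\osc_N(\chi_B;B(y,s))\le C_N(s/r)^N$ for all $N$, $y$, and $s$.
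\end{enumerate}
\end{definition}

Condition (P1) is a Remez inequality. Together with the case $N=1$ of (P2), it gives the Markov inequality $r\Lip(p;B)\ls\|p\|_B$. The model example is the usual polynomials on $\rr^n$.

\begin{theorem}\label{main}
Every doubling metric space $(\cx,\rho)$ satisfying \eqref{up} has a polynomial structure in which $\cp_m$ is spanned by the products of $m$ elements of $\cp_1$. The dimension of $\cp_1$ and the constants are bounded in terms of the doubling constant, $\kappa$, and the indices $m,N$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Adding One Function}

\begin{lemma}\label{lekey}
There is an absolute constant $c_0\in(0,1/100)$ with the following property. Let $\cq$ be a linear space of functions on $\cx$ containing the constants. Let $\Lambda\ge1$, $0<\delta\le c_0\Lambda^{-2}$, and $r_k:=\delta^k$ for $k\ge0$. Let $Z_k$ be $4r_k$-separated. For $z\in Z_k$, let $b_{k,z}:\cx\to[0,1/32]$ vanish outside $B(z,r_k/8)$ and have Lipschitz constant at most $1/(4r_k)$. Then there are a function $g$, positive functions $m_k$, and elements $\Phi_{k,x}\in\cq$ such that:
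\begin{enumerate}
\item[\rm(i)] $m_k/2\le m_{k+1}\le m_k$, and $m_k(y)\le2m_k(x)$ if $\rho(x,y)\le r_k$.
\item[\rm(ii)] $\Lip(g-\Phi_{k,x};B(x,r_k))\le3m_k(x)/\delta$ for all $x$ and $k$.
\item[\rm(iii)] For $z\in Z_k$ and $B:=B(z,r_k)$, there is a $p\in\cq$ such that $h:=(g-p)/(m_k(z)r_k)$ satisfies $\Lip(h;B)\le4/(\delta r_k)$ and one of the following:
\begin{enumerate}
\item[\rm(A)] $\|h-b_{k,z}\|_{\frac13B}\le\delta$;
\item[\rm(B)] $\|h-u\|_B\le\delta$ for some $u$ such that $u(z)=0$, $\Lip(u;B)\le2/r_k$, and $\|u-q\|_B>1/24$ for every $q\in\cq$ with $\Lip(q;B)\le\Lambda/r_k$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. Let $\vartheta$ be continuous, equal to $1$ on $(-\infty,1/3]$, equal to $0$ on $[1/2,\infty)$, and linear in between. On $\rr^2$, define
$$\tau(v,w):=\vartheta(w-4|v|),\qquad\sigma(v,w):=v-\int_0^v\tau(\xi,w)\,d\xi.$$
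Then $\partial_v\sigma=1-\tau$ and $\partial_w\sigma=\frac14(\operatorname{sgn}v)[\tau-\vartheta(w)]$. Both derivatives are Lipschitz, because the bracket vanishes at $v=0$. Moreover, $|\partial_w\sigma|\le\tau/4$, $|\sigma-v|\le|v|$, and
\begin{equation}\label{sig}
\begin{aligned}
&\sigma=\partial_w\sigma=0,\quad\tau=1&&\text{if }w\le1/3,\\
&\sigma=v,\quad\tau=0&&\text{if }w\ge2/3\text{ and }|v|\le1/24.
\end{aligned}
\end{equation}

\emph{Step 1. The recursion.} Start with $g_0=0$, $m_0=1$, and $\Phi_{0,x}=0$. We maintain (i) and
\begin{equation}\label{inv}
\Lip(g_k-\Phi_{k,x};B(x,s))\le(1+s/r_k)\,m_k(x)\qquad(x\in\cx,\ 0<s\le r_k).
\end{equation}
Suppose that level $k$ has been constructed. For $z\in Z_k$, write $r:=r_k$, $m:=m_k(z)$, and $B:=B(z,r)$. Let $u$ be $(g_k-\Phi_{k,z})/(mr)$ minus its value at $z$. By \eqref{inv}, $\Lip(u;B)\le2/r$. Call $z$ \emph{flat} if some $q\in\cq$ satisfies $\Lip(q;B)\le\Lambda/r$ and $\|u-q\|_B\le1/24$. In that case fix such a $q$ and write
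$$v:=u-q=\frac{g_k-p_z}{mr}\quad\text{with }p_z\in\cq,\qquad w:=\frac{\rho(\cdot,z)}r.$$
Note that $\Lip(v;B)\le3\Lambda/r$. On $B$, define
$$g_{k+1}:=p_z+mr[\sigma(v,w)+b_{k,z}],\qquad t_k:=\tau(v,w),$$
and let $\Phi_{k+1,x}:=[1-t_k(x)]\Phi_{k,x}+t_k(x)p_z$ for $x\in B$. Outside the balls with flat centers, let $g_{k+1}:=g_k$, $t_k:=0$, and $\Phi_{k+1,x}:=\Phi_{k,x}$. By \eqref{sig}, these last three identities also hold on $B\setminus\frac23B$. Finally, let
\begin{equation}\label{amp}
m_{k+1}:=(1-t_k/2)m_k.
\end{equation}
We have $\Lip(t_k;\cx)\le C\Lambda/r_k$, and similarly at the earlier levels. Thus, if $\rho(x,y)\le r_{k+1}$,
$$|\log m_{k+1}(x)-\log m_{k+1}(y)|\le C\Lambda\sum_{l\le k}\frac{r_{k+1}}{r_l}\le C\Lambda\delta\le\log2,$$
provided $c_0$ is small. This gives (i).

\emph{Step 2. Proof of \eqref{inv} at level $k+1$.} Let $s\le r_{k+1}$. If $B(x,s)$ misses $B(z,2r/3)$ for every flat $z$, nothing has changed on it. Otherwise $B(x,s)\subset B(z,r)$ for a flat $z$. Take $y,y'\in B(x,s)$, and write $\ell:=\rho(y,y')$ and $\Delta f:=f(y)-f(y')$. Let $t:=t_k(x)$ and $\beta:=\partial_w\sigma(v(x),w(x))$. Since $\nabla\sigma$ is Lipschitz,
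$$\Delta[\sigma(v,w)]=(1-t)\Delta v+\beta\Delta w+O(\Lambda^2s\ell/r^2).$$
Consequently,
$$\Delta(g_{k+1}-\Phi_{k+1,x})=(1-t)\Delta(g_k-\Phi_{k,x})+mr[\beta\Delta w+\Delta b_{k,z}]+O(m\Lambda^2s\ell/r).$$
If $w(x)\le1/3$, then $t=1$ and $\beta=0$. If $w(x)>1/3$, then $\Delta b_{k,z}=0$. In both cases the bracket is at most $t\ell/(4r)$ in modulus. Since $m\le2m_k(x)$,
$$|\Delta(g_{k+1}-\Phi_{k+1,x})|\le\Big(1-\frac t2+C\Lambda^2\frac sr\Big)m_k(x)\ell\le\Big(1+2C\Lambda^2\delta\frac s{r_{k+1}}\Big)m_{k+1}(x)\ell.$$
For small $c_0$, this is \eqref{inv} at level $k+1$.

\emph{Step 3. The limit.} By (i), $|g_{k+1}-g_k|\le2(\frac1{24}+\frac1{32})m_kr_k$. Hence $g_k$ converges to a function $g$, and
\begin{equation}\label{tail}
|g-g_k|\le m_kr_k/2.
\end{equation}
To prove (ii), take distinct $y,y'\in B(x,r_k)$ and keep the notation $\ell,\Delta$. Let $l$ be the least integer with $l\ge k$ and $r_{l+1}\le\ell$. By \eqref{tail}, $|\Delta(g-g_l)|\le2m_k(x)\ell/\delta$. If $l=k$, then (ii) follows from \eqref{inv}. If $l>k$, then $\ell<r_l$, and we write
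$$g_l-\Phi_{k,x}=(g_l-\Phi_{l,y})+(\Phi_{k,y}-g_k)+(g_k-\Phi_{k,x})+\sum_{i=k}^{l-1}(\Phi_{i+1,y}-\Phi_{i,y}).$$
By \eqref{inv}, the first three terms have total increment at most $10m_k(x)\ell$. A nonzero term of the sum equals $t_i(y)[(p_z-g_i)+(g_i-\Phi_{i,y})]$ for a flat $z\in Z_i$ with $y\in B(z,2r_i/3)$, and then $y'\in B(z,r_i)$. By \eqref{amp}, its increment is at most
$$t_i(y)[3\Lambda m_i(z)+2m_i(y)]\ell\le8\Lambda t_i(y)m_i(y)\ell=16\Lambda[m_i(y)-m_{i+1}(y)]\ell.$$
These bounds telescope to at most $32\Lambda m_k(x)\ell$. Since $42\Lambda\le1/\delta$, we obtain (ii).

For (iii), note that \eqref{tail} gives $\|g-g_{k+1}\|_B\le\delta mr$. If $z$ is flat, take $p:=p_z$. Then $g_{k+1}=p+mrb_{k,z}$ on $\frac13B$, so (A) holds. Otherwise $g_{k+1}=g_k=p+mru$ on $B$, where $p-\Phi_{k,z}$ is constant, so (B) holds. In both cases (ii) gives $r\Lip(h;B)\le3/\delta+\Lambda\le4/\delta$.
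\end{proof}

\subsection{Polynomials of Degree One}

\begin{proposition}\label{prone}
Under the hypotheses of Theorem \ref{main}, there are constants $K,c>0$ and a finite-dimensional space $\cp$ containing the constants such that, for all $x\in\cx$ and $r>0$:
\begin{enumerate}
\item[\rm(a)] $s\Lip(p;B(x,r))\le K(r/s)^{1/2}\|p\|_{B(x,s)}$ for all $p\in\cp$ and $s\in(0,r]$;
\item[\rm(b)] there are $r'\in[cr,r]$ and $p\in\cp$ such that $p(x)\ge1$, $\|p\|_{B(x,r')}\le5$, and $p\le0$ on $B(x,r')\setminus B(x,r'/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The doubling property provides two integers $M$ and $J$, independent of $r$, as follows. First, for each $r$ we can fix maximal $4r$-separated sets $W_r^1,\dots,W_r^M$ whose union meets every ball of radius $r/100$. To see this, split a maximal $r/100$-separated set into $4r$-separated classes and enlarge each class. Second, on any ball $B(z,r)$, a family of $2/r$-Lipschitz functions that vanish at $z$ and have mutual uniform distance greater than $1/48$ has at most $J$ members. Let $n:=M(J+1)$.

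\emph{Step 1. Construction for $r\le1$.} We construct spaces $\rr=\cq_0\subset\cdots\subset\cq_n$ with $\dim\cq_i\le i+1$ and constants $K_i\ge1$ such that
\begin{equation}\label{ind}
s\Lip(p;B(x,r))\le K_i(r/s)^{i/(2n)}\|p\|_{B(x,s)}\qquad(p\in\cq_i,\ s\le r\le1).
\end{equation}
Let $K_0:=1$ and $\delta_0:=2^{-2n}$. Given $\cq_{i-1}$, $K_{i-1}$, and $\delta_{i-1}$, put
$$\lambda:=\frac1{100K_{i-1}},\qquad\beta:=\frac{\kappa\lambda}{32},\qquad\Lambda_i:=\max\Big\{3K_{i-1},\frac4{\delta_{i-1}}\Big\}.$$
Let $\delta_i$ be a positive integer power of $\delta_{i-1}$ with $\delta_i\le\min\{c_0\Lambda_i^{-2},\beta/2\}$. Let $r_k:=\delta_i^k$ and $Z_k:=W^j_{r_k}$, where $j\equiv i\pmod M$.

Fix $z\in Z_k$, and let $B:=B(z,r_k)$, $w:=\rho(\cdot,z)/r_k$, and $e:=\frac14(\lambda-w)_+$. We claim that $\|e-q\|_{\frac13B}\ge2\beta$ for all $q\in\cq_{i-1}$. If not, then $\|q\|_{\frac13B}\le\lambda/2$, and \eqref{ind} gives $\Lip(q;\frac13B)\le1/(8r_k)$. By \eqref{up}, there is a $y$ with $\kappa\lambda\le w(y)<\lambda$. Then
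$$(e-q)(z)-(e-q)(y)\ge w(y)/8\ge4\beta,$$
a contradiction. The two functions $\frac14(\frac18-w)_+$ and $\frac14(\frac18-\max\{w,\lambda\})_+$ differ by $e$. So one of them has distance at least $\beta$ from $\cq_{i-1}$ on $\frac13B$, and we call it $b_{k,z}$. Apply Lemma \ref{lekey} with these data, and let $\cq_i:=\cq_{i-1}+\rr g$.

The function $h$ in Lemma \ref{lekey}(iii) has distance at least $\beta/2$ from $\cq_{i-1}$ on $B$. In case (A) this follows from the choice of $b_{k,z}$. In case (B), a closer element $q$ would satisfy $\|u-q\|_B\le1/24$, hence $\|q\|_B\le3$ and $\Lip(q;B)\le\Lambda_i/r_k$, which is excluded. Therefore
\begin{equation}\label{nondeg}
\|q+ag\|_{B(z,r_k)}\ge\tfrac\beta2|a|\,m_k(z)r_k\qquad(q\in\cq_{i-1},\ a\in\rr,\ z\in Z_k).
\end{equation}

Now let $f=q+ag\in\cq_i$ and $s\le r\le1$. Choose $k$ with $r_{k+1}<r\le r_k$, and let $l$ be least with $5r_l\le s$. By maximality, there is a $z\in Z_l$ with $\rho(x,z)<4r_l$, so that $B(z,r_l)\subset B(x,s)$. Since $\delta_i\le2^{-2n}$, Lemma \ref{lekey}(i) gives
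$$m_k(x)\le2^{l-k+1}m_l(z)\le2(r_k/r_l)^{1/(2n)}m_l(z).$$
Let $f_2$ be $a(g-\Phi_{k,x})$ minus its value at $x$. By \eqref{nondeg} and Lemma \ref{lekey}(ii),
$$\|f_2\|_{B(x,s)}\le s\Lip(f_2;B(x,r))\le C_i(r/s)^{1/(2n)}\|f\|_{B(x,s)},$$
where $C_i$ depends only on $\beta$ and $\delta_i$. Applying the induction hypothesis to $f-f_2\in\cq_{i-1}$, we obtain \eqref{ind} for $\cq_i$. Thus $\cq_n$ satisfies (a) for $r\le1$.

\emph{Step 2. Proof of {\rm(b)} for $r\le1$.} Choose a power $R$ of $\delta_n$ with $\delta_nr<R\le r$. It is a power of every $\delta_i$. Choose $j$ and $z\in W_R^j$ with $\rho(x,z)<R/100$. The ball $B:=B(z,R)$ is used at the $J+1$ stages $i\equiv j\pmod M$. Let $h_i\in\cq_i$ be the corresponding functions from Lemma \ref{lekey}(iii).

Suppose that (B) holds at all these stages, with functions $u_i$. For $i'<i$, we have $h_{i'}\in\cq_{i-1}$ and $\Lip(h_{i'};B)\le\Lambda_i/R$. Hence
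$$\|u_i-u_{i'}\|_B\ge\|u_i-h_{i'}\|_B-\delta_{i'}>1/48,$$
contrary to the choice of $J$. So (A) holds at some stage $i$. Let $r':=3R/10$. Since $\delta_i\le1/6400$, we have $h_i(x)\ge1/50$, $|h_i|\le1/25$ on $B(x,r')$, and $|h_i|\le1/100$ on $B(x,r')\setminus B(x,r'/2)$. Thus $p:=100h_i-1$ satisfies (b).

\emph{Step 3. All radii.} Apply Steps 1 and 2 to the metrics $\delta_n^\nu\rho$, $\nu\in\nn$. We get spaces $\cp^{(\nu)}$ that satisfy (a) and (b) for $r\le\delta_n^{-\nu}$, with constants and radii $r'$ independent of $\nu$. Fix $x_0$ and restrict $\cp^{(\nu)}$ to $B(x_0,\delta_n^{-\nu})$. By (a), $\|\cdot\|_{B(x_0,1)}$ is a norm on this space. Choose an Auerbach basis, that is, a basis of unit vectors whose coordinate functionals have norm one. By (a), these functions are uniformly bounded and uniformly Lipschitz on each fixed ball. Balls are totally bounded, so along a subsequence the dimension is constant and the bases converge uniformly on balls.

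Let $\cp$ be the span of the limits. Then (a) passes to $\cp$. The constant $1$ and, by (a), the functions in (b) for fixed $x,r$ have bounded coordinates. Along a further subsequence they converge to elements of $\cp$. Hence $1\in\cp$ and (b) holds.
\end{proof}

\subsection{Polynomials of All Degrees}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cp_m$ be spanned by the products of $m$ elements of $\cp$. Fix $B=B(x,r)$. After rescaling, assume that $r=1$. By Proposition \ref{prone}(a), $\Lip(\cdot;2B)$ is a norm on $\{p\in\cp:p(x)=0\}$. Let $G=(G_1,\dots,G_{n'})$ be an Auerbach basis for this norm. Then $|G_i|\le\rho(\cdot,x)$ on $2B$, and $\max_i|a_i|\le\Lip(a\cdot G;2B)$ for $a\in\rr^{n'}$. Every element of $\cp_m$ has the form $P\circ G$, where $P$ is an ordinary polynomial of degree at most $m$. We claim that
\begin{equation}\label{coef}
\max_\alpha|\partial^\alpha P(0)|\le C_m\|P\circ G\|_B.
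\end{equation}

Normalize the left side to be $1$, and let
$$\epsilon_j:=\max_{|\alpha|=j}\|(\partial^\alpha P)\circ G\|_{2^{-j}B}\ls1\qquad(0\le j\le m).$$
Let $|\alpha|=j<m$, $y\in2^{-j-1}B$, $s\le2^{-j-1}$, and $a:=\nabla\partial^\alpha P(G(y))$. By Taylor's formula,
$$\|a\cdot[G-G(y)]\|_{B(y,s)}\le2\epsilon_j+Cs^2.$$
Proposition \ref{prone}(a), applied on $B(y,3)\supset2B$, yields
$$\epsilon_{j+1}\ls s^{-3/2}\epsilon_j+s^{1/2}.$$
Taking $s$ to be a small multiple of $\epsilon_j^{1/2}$ (or letting $s\to0$ if $\epsilon_j=0$), we get $\epsilon_{j+1}\ls\epsilon_j^{1/4}$. Since $G(x)=0$, some $\epsilon_j$ is at least $1$. Hence $\epsilon_0\gtrsim1$, which proves \eqref{coef}.

Now (P1) follows because $|G_i|\le2$ on $2B$. To get (P2), discard the monomials of $P$ of degree at least $N$, and use $|G_i|\le s$ on $B(x,s)$.

For (P3), fix $\Theta\in C^\infty(\rr;[0,1])$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1/2,\infty)$. For $y\in B$, take $r'$ and $p_y$ from Proposition \ref{prone}(b) at $(y,1)$, and let $\chi_y:=\one_{B(y,r')}\Theta(p_y)$. This function vanishes outside $B(y,r'/2)$. By (a), $\Lip(p_y;B(y,r'))\ls1$, so $\chi_y=1$ on $B(y,c')$ for a fixed $c'>0$. Cover $B$ by boundedly many balls $B(y_i,c')$, and let
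$$\chi_B:=1-\prod_i(1-\chi_{y_i}).$$
On a ball of radius $s\le c/4$, each $\chi_{y_i}$ is either $0$ or $\Theta(p_{y_i})$, and in the second case $p_{y_i}$ varies by $O(s)$ there. Taylor's formula in the variables $p_{y_i}$ gives an element of $\cp_{N-1}$ within $C_Ns^N$ of $\chi_B$ on this ball. For $s>c/4$ the estimate is trivial.
\end{proof}

\section{Maximal Function Characterizations}\label{sm}

We return to the setting of Section \ref{sp} and fix any polynomial structure on $(\cx,\rho)$.

\subsection{Test Functions and Hardy Spaces}

For $N\in\nn$ and $r>0$, let
$$[\phi]_{N,r}(y):=\|\phi\|_{B(y,r)}+\sup_{s\le r}(r/s)^N\osc_N(\phi;B(y,s)),\qquad\|\phi\|_{N,r}:=\sup_y[\phi]_{N,r}(y).$$
Let $\cd$ consist of the boundedly supported $\phi$ with $\|\phi\|_{N,1}<\infty$ for all $N$.

\begin{lemma}\label{lecalc}
\begin{enumerate}
\item[\rm(i)] $\|\phi\|_{N,r'}\le2\max\{1,r'/r\}^N\|\phi\|_{N,r}$.
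\item[\rm(ii)] $\|\phi\|_{N-1,r}\ls\|\phi\|_{N,r}$ for $N\ge2$.
\item[\rm(iii)] $[\phi\psi]_{N,r}\ls[\phi]_{N,r}[\psi]_{N,r}$ pointwise.
\item[\rm(iv)] If $\phi$ vanishes outside a ball $B$ of radius $r$ and $p\in\cp_m$, then $\|p\phi\|_{N,r}\ls\|p\|_B\|\phi\|_{N,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. Suppose that $[\phi]_{N,r}(y)\le1$, and let $B_k:=B(y,2^{-k}r)$. Differences of near-best approximations give $q_k\in\cp_{N-1}$ with
$$\|q_k\|_{B_k}\ls2^{-kN},\qquad\Big\|\phi-\sum_{k=0}^jq_k\Big\|_{B_j}\ls2^{-jN}.$$
By (P2), $\osc_{N-1}(\phi;B_j)\ls\sum_{k\le j}2^{-(j-k)(N-1)}2^{-kN}\ls2^{-j(N-1)}$. This proves (ii).

Let $[\psi]_{N,r}(y)\le1$, with corresponding polynomials $q'_l$. On $B_j$ we have $\phi\psi=\sum_{k,l\le j}q_kq'_l+O(2^{-jN})$. If $k\le l$, then $q_k(y)q'_l\in\cp_{N-1}$ and, by (P2),
$$\|[q_k-q_k(y)]q'_l\|_{B_l}\ls2^{k-l}2^{-kN}2^{-lN}.$$
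Applying (P2) in $\cp_{2N-2}$ gives $\osc_N(q_kq'_l;B_j)\ls2^{k-l}2^{-kN}2^{-jN}$. Summing over $k\le l$, and symmetrically over $l<k$, proves (iii). Part (iv) follows from (iii), since (P1) and (P2) give $[p]_{N,r}\ls\|p\|_B$ on $2B$.
\end{proof}

We need two constructions. First, let $\{B_j\}$ be balls with radii $r_j$ such that each $2B_j$ meets boundedly many of the balls $2B_i$, all with comparable radii. By Lemma \ref{lecalc}, the functions
\begin{equation}\label{pu}
\varphi_j:=\chi_{B_j}\prod_{i<j}(1-\chi_{B_i})
\end{equation}
satisfy $0\le\varphi_j\le\one_{2B_j}$ and $\|\varphi_j\|_{N,r_j}\ls1$ for every $N$. Their sum is $1$ on $\bigcup_jB_j$.

Second, fix a degree $L$ and a ball $B$ of radius $r$. By (P1) and the Markov inequality, each $p\in\cp_L$ satisfies $|p|\gtrsim\|p\|_{2B}$ on a ball contained in $B$ with radius comparable to $r$. By (P1), $p$ vanishes on $B$ only if $p=0$. So $\cp_L$ has an orthonormal basis $\{e_{B,a}\}_a$ in $L^2(\chi_B\mu)$, and $\|e_{B,a}\|_{2B}\ls r^{-Q/2}$. For integrable $u$ vanishing outside $2B$, let
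\begin{equation}\label{proj}
\Pi_Bu:=\sum_a\Big(\int ue_{B,a}\,d\mu\Big)\chi_Be_{B,a}.
\end{equation}
Then $u-\Pi_Bu$ annihilates $\cp_L$, and $\|\Pi_Bu\|_{L^1}\ls\|u\|_{L^1}$.

\begin{definition}\label{deh}
A linear functional $f$ on $\cd$ has \emph{order $N$} if, for every ball $B$, we have $|\langle f,\phi\rangle|\le C_B\|\phi\|_{N,1}$ whenever $\phi$ vanishes outside $B$. Let $\cd'$ be the space of functionals of finite order, with the topology of pointwise convergence. The \emph{grand maximal function} is
$$f_N^*(x):=\sup r^{-Q}|\langle f,\phi\rangle|,$$
where the supremum is over all balls $B\ni x$, with $r$ the radius of $B$, and all $\phi\in\cd$ that vanish outside $B$ and satisfy $\|\phi\|_{N,r}\le1$. Let $N_X$ be the least $N\in\nn$ with $p_->Q/(Q+N)$. The \emph{Hardy space} and the \emph{weak Hardy space} are
$$H_X:=\{f\in\cd':\ \|f\|_{H_X}:=\|f^*_{N_X}\|_X<\infty\},\qquad WH_X:=H_{WX}.$$
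\end{definition}

The function $f_N^*$ is lower semicontinuous, and if it is finite at one point then $f$ has order $N$. Since $\inf_Bf_N^*\le\|f_N^*\|_X/\|\one_B\|_X$, the space $H_X$ embeds continuously into $\cd'$. By Lemma \ref{lex}(i), every result of Sections \ref{sm} and \ref{sa} stated under Assumption \ref{as} alone applies to $WX$ as well.

\subsection{Radial and Non-Tangential Maximal Functions}

\begin{definition}
An \emph{approximation of the identity of degree $N$} is a family of kernels $S_s(x,y)$, $s\in2^\zz$, such that:
\begin{enumerate}
\item[(i)] $S_s(x,y)=0$ if $\rho(x,y)\ge s$;
\item[(ii)] for every $M$, $\|S_s(x,\cdot)\|_{M,s}\le C_Ms^{-Q}$, and $x\mapsto S_s(x,\cdot)$ is continuous in this norm;
\item[(iii)] the operator $S_s^*u(y):=\int S_s(x,y)u(x)\,d\mu(x)$ fixes every element of $\cp_N$.
\end{enumerate}
\end{definition}

Such kernels exist for every $N$. Take balls $B_j$ of radius $s/4$ centered on a maximal $s/4$-separated set, take $L=N$, and let
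\begin{equation}\label{ker}
S_s(x,y):=\sum_j\sum_a\chi_{B_j}(x)e_{B_j,a}(x)\,\varphi_j(y)e_{B_j,a}(y).
\end{equation}
For any approximation of the identity and any $\gamma>0$, let $S_sf(x):=\langle f,S_s(x,\cdot)\rangle$ and
$$M^+f(x):=\sup_s|S_sf(x)|,\qquad M_\gamma f(x):=\sup_s\|S_sf\|_{B(x,\gamma s)}.$$

\begin{theorem}\label{thmax}
Let $\{S_s\}$ have degree $N$, let $f$ have order $N$, and let $t\in(Q/(Q+N),1)$. Then, pointwise,
$$M^+f\le M_\gamma f\ls f_N^*\ls[\cm((M^+f)^t)]^{1/t}.$$
In particular, if $N\ge N_X$, then $M^+f$, $M_\gamma f$, and $f^*_N$ have equivalent quasi-norms in $X$, and also in $WX$.
\end{theorem}

The first two inequalities follow from the definitions and Lemma \ref{lecalc}(i). For the third we need a lemma.

\begin{lemma}\label{leati}
Let $\{S_s\}$ and $f$ be as in Theorem \ref{thmax}.
\begin{enumerate}
\item[\rm(i)] If $u$ is bounded, measurable, and boundedly supported, then $S_s^*u\in\cd$, $\|S_s^*u\|_{M,s}\ls s^{-Q}\|u\|_{L^1}$, and $\langle f,S_s^*u\rangle=\int uS_sf\,d\mu$.
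\item[\rm(ii)] If $\phi\in\cd$, $M\le N+1$, and $s\le r$, then $\|\phi-S_s^*\phi\|_{M,s}\le C_1(s/r)^M\|\phi\|_{M,r}$.
\item[\rm(iii)] $|S_sf|+(S_sf)^*_N\ls f^*_N$, and $S_sf\to f$ in $\cd'$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions that vanish outside a given ball and have finite $\|\cdot\|_{M,s}$ form a Banach space. For a large ball, $\int S_s(x,\cdot)u(x)\,d\mu(x)$ is a Bochner integral in this space. When $M=N$, the functional $f$ extends to it by the Hahn--Banach theorem. This proves (i).

For (ii), fix $y$ and choose $p\in\cp_{M-1}$ with $\|\phi-p\|_{B(y,2s)}\ls(s/r)^M\|\phi\|_{M,r}$. On $B(y,s)$,
$$\phi-S_s^*\phi=(\phi-p)-S_s^*[(\phi-p)\one_{B(y,2s)}].$$
For both terms, $[\,\cdot\,]_{M,s}(y)\ls(s/r)^M\|\phi\|_{M,r}$; for the second we use (i).

For (iii), let $B\ni x$, $r$, and $\phi$ be as in Definition \ref{deh}. If $r<s$, then $\|S_sf\|_B\le M_2f(x)\ls f^*_N(x)$. If $r\ge s$, then $S_s^*\phi$ vanishes outside $2B$, and $\|S_s^*\phi\|_{N,r}\ls1$ by (ii) and Lemma \ref{lecalc}(i). With (i), these facts give the pointwise bound. Finally, for $s\le1$,
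$$\|\phi-S_s^*\phi\|_{N,1}\ls s^{-N}\|\phi-S_s^*\phi\|_{N+1,s}\ls s\|\phi\|_{N+1,1},$$
which gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmax}]
We decompose a test function by repeated subtraction, in the spirit of Uchiyama \cite{u}. Let $B$ be a ball. After enlarging it by a factor of at most $2$ and rescaling $\rho$ and $\mu$, we may assume that its radius is $1$. Let $A:=\int_{2B}(M^+f)^t\,d\mu$. Let $F(R)$ be the supremum of $|\langle f,\phi\rangle|$ over all $\phi\in\cd$ that vanish outside $RB$ and satisfy $\|\phi\|_{N,1}\le1$. This is finite because $f$ has order $N$. It suffices to prove that $F(1)\ls A^{1/t}$.

Since $N-(Q+N)(1-t)>0$, we can fix $\theta\in2^\zz$, $\theta\le1/4$, such that
$$C_1\theta\le\tfrac12\quad\text{and}\quad C_1\theta^{N-(Q+N)(1-t)}\le\tfrac12.$$
Let $\epsilon\in2^\zz$, $1\le R<R+\epsilon\le2$, and $s_j:=\epsilon\theta^j$. Given $\phi_0=\phi$ as in the definition of $F(R)$, let
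$$\phi_{j+1}:=\phi_j-S^*_{s_{j+1}}\phi_j.$$
All $\phi_j$ vanish outside $(R+\epsilon/2)B$. By Lemma \ref{leati}(ii),
$$\|\phi_j\|_{M,s_j}\le2(C_1\theta^M)^j\|\phi\|_{M,1}\qquad(M=N,\,N+1).$$
The case $M=N+1$ and Lemma \ref{lecalc} show that $\|\phi_j\|_{N,1}\to0$. Hence
$$\langle f,\phi\rangle=\sum_{j\ge0}\int\phi_j\,S_{s_{j+1}}f\,d\mu.$$
On $(R+\epsilon/2)B$ we have $|S_{s_{j+1}}f|\ls s_{j+1}^{-Q-N}F(R+\epsilon)$, and also $|S_{s_{j+1}}f|\le M^+f$. Using the case $M=N$, we conclude that
$$F(R)\ls A\sum_{j\ge0}(C_1\theta^N)^j\big[s_{j+1}^{-Q-N}F(R+\epsilon)\big]^{1-t}\ls\epsilon^{-Q-N}A\,F(R+\epsilon)^{1-t}.$$
Apply this with $R=2-2^{-i}$ and $\epsilon=2^{-i-1}$ for $0\le i<I$. We get
$$F(1)\le F(2)^{(1-t)^I}\prod_{i<I}\big[C2^{(i+1)(Q+N)}A\big]^{(1-t)^i}.$$
Letting $I\to\infty$ gives $F(1)\ls A^{1/t}$. For the last assertion, choose $t<p_-$ and use the boundedness of $\cm$ on $X^{1/t}$ and on $(WX)^{1/t}$.
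\end{proof}

\section{Atomic Characterizations}\label{sa}

\begin{definition}
An \emph{$L$-atom} on a ball $B$ is a measurable function $a$ such that $|a|\le\one_B$ and $\int ap\,d\mu=0$ for all $p\in\cp_L$.
\end{definition}

Up to normalization, $0$-atoms are the bounded atoms of \cite{cw,syy}. For any $L$, the moment condition consists of finitely many linear equations, which are the same for all balls.

\subsection{Reconstruction}

\begin{theorem}\label{threc}
Let $N\ge N_X$. Let $a_j$ be $(N-1)$-atoms on balls $B_j$, and let $\lambda_j\ge0$ satisfy $\sum_j\lambda_j\one_{B_j}\in X$. Then $f:=\sum_j\lambda_ja_j$ converges unconditionally in $\cd'$, and
$$\|f_N^*\|_X\ls\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X.$$
\end{theorem}

\begin{proof}
Let $a$ be an $(N-1)$-atom on $B=B(z,r)$. Let $\phi$ vanish outside a ball $B'\ni x$ of radius $R$, with $\|\phi\|_{N,R}\le1$. The size and moment conditions give $R^{-Q}|\int a\phi\,d\mu|\ls\min\{1,r/R\}^{Q+N}$. If $x\notin2B$ and $B'$ meets $B$, then $R\ge\rho(x,z)/4$. Therefore
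\begin{equation}\label{atom}
R^{-Q}\Big|\int a\phi\,d\mu\Big|\ls\Big[\frac r{r+\rho(x,z)}\Big]^{Q+N}\ls[\cm\one_B(x)]^{1+N/Q}.
\end{equation}
By \eqref{fs}, the function $U:=\sum_j\lambda_j(\cm\one_{B_j})^{1+N/Q}$ belongs to $X$, so it is finite at some point of each ball. By \eqref{atom}, the series converges absolutely on every $\phi\in\cd$, its sum has order $N$, and $f_N^*\ls U$. The estimate now follows from \eqref{fs}.
\end{proof}

\subsection{Decomposition}

\begin{theorem}\label{thdec}
Let $M\in\nn$ and $L\ge N_X-1$. There is a constant $A$ with the following property. If $f\in\cd'$, $f_M^*\in X$, and $\Omega_i:=\{f_M^*>2^i\}$, then there are $L$-atoms $a_{i,j}$ on balls $B_{i,j}$ such that
\begin{equation}\label{dec}
f=A\sum_{i\in\zz}\sum_j2^ia_{i,j}\ \text{ in }\cd',\qquad\sum_j\one_{2B_{i,j}}\le A\one_{\Omega_i}\quad(i\in\zz).
\end{equation}
In particular, $(\sum_{i,j}2^{is}\one_{2B_{i,j}})^{1/s}\ls f_M^*$ for every $s>0$.
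\end{theorem}

\begin{proof}
We use the Calder\'on--Zygmund scheme of \cite{la}. As in the proof of \cite[Theorem 5.5]{syy}, we first decompose regularizations of $f$ and then pass to a weak-$*$ limit.

Each $\Omega_i$ is open, and $\Omega_i\ne\cx$ by Lemma \ref{lex}(ii). Among the balls $B(x,\rho(x,\cx\setminus\Omega_i)/100)$ with $x\in\Omega_i$, choose a maximal family $\{D_{i,j}\}_j$ whose $\frac15$-dilates are disjoint. This is a Whitney cover of $\Omega_i$. The balls $20D_{i,j}$ lie in $\Omega_i$ and have bounded overlap, those that intersect have comparable radii, and $101D_{i,j}$ meets $\cx\setminus\Omega_i$. Let $\{\varphi_{i,j}\}_j$ be given by \eqref{pu}, so that $\sum_j\varphi_{i,j}=\one_{\Omega_i}$. Let $\Pi_{i,j}:=\Pi_{D_{i,j}}$ be given by \eqref{proj}. If $2D_{i+1,l}$ meets $2D_{i,j}$, then the radius of $D_{i+1,l}$ is at most twice that of $D_{i,j}$, because $\Omega_{i+1}\subset\Omega_i$. In this case $2D_{i+1,l}\subset B_{i,j}:=10D_{i,j}$.

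Let $\{S_s\}$ have degree $M$, and let $F:=S_sf$. This function is bounded on balls. Test it against $\varphi_{i,j}e_{D_{i,j},a}$ and $\varphi_{i,j}\varphi_{i+1,l}e_{D_{i+1,l},a}$, and evaluate $F_M^*$ at a point of $101D_{i,j}\setminus\Omega_i$ or $101D_{i+1,l}\setminus\Omega_{i+1}$, respectively. Lemmas \ref{lecalc} and \ref{leati}(iii) give
\begin{equation}\label{good}
|F|\one_{\cx\setminus\Omega_{i+1}}+|\Pi_{i,j}(F\varphi_{i,j})|+|\Pi_{i+1,l}(F\varphi_{i,j}\varphi_{i+1,l})|\ls2^i,
\end{equation}
uniformly in $s$. Define
\begin{align*}
g_i&:=F\one_{\cx\setminus\Omega_i}+\sum_j\Pi_{i,j}(F\varphi_{i,j}),\\
h^s_{i,j}&:=F\varphi_{i,j}\one_{\cx\setminus\Omega_{i+1}}-\Pi_{i,j}(F\varphi_{i,j})+\sum_l\Pi_{i+1,l}(F\varphi_{i,j}\varphi_{i+1,l}).
\end{align*}
By \eqref{good} and bounded overlap, $|g_i|\ls2^i$ and $|h^s_{i,j}|\le A2^i\one_{B_{i,j}}$. The operators $\Pi$ preserve moments and $\sum_l\varphi_{i+1,l}=\one_{\Omega_{i+1}}$, so $h^s_{i,j}$ annihilates $\cp_L$. Summing in $j$ gives $\sum_jh^s_{i,j}=g_{i+1}-g_i$.

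Clearly $g_i\to0$ uniformly as $i\to-\infty$. Let $B$ be a ball. The set $\bigcap_i\Omega_i$ is null, so $B\not\subset\Omega_i$ for large $i$. For such $i$, every $2D_{i,j}$ that meets $B$ lies in $2B$, and hence
$$\int_B|F-g_i|\,d\mu\ls\int_{2B\cap\Omega_i}|F|\,d\mu\to0\qquad(i\to\infty).$$
Thus $S_sf=\sum_i\sum_jh^s_{i,j}$ in $\cd'$.

Along a sequence $s\to0$, every $h^s_{i,j}$ converges weak-$*$ in $L^\infty$. Its limit has the form $A2^ia_{i,j}$, where $a_{i,j}$ is an $L$-atom on $B_{i,j}$. We have $\sum_{i,j}2^i\one_{B_{i,j}}\ls f_M^*\in X$. Therefore, for each $\phi\in\cd$, \eqref{fs} and \eqref{atom} with $N=N_X$ bound $|\int h^s_{i,j}\phi\,d\mu|$ by a summable sequence independent of $s$. Dominated convergence and Lemma \ref{leati}(iii) now give \eqref{dec}. The last assertion follows by summing a geometric series.
\end{proof}

\begin{corollary}\label{coat}
Let $N\ge N_X$ and $L\ge N_X-1$. For all $f\in\cd'$,
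$$\|f\|_{H_X}\sim\|f_N^*\|_X\sim\inf\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X,$$
where the infimum is over all representations $f=\sum_j\lambda_ja_j$ with $L$-atoms $a_j$ on $B_j$ and $\lambda_j\ge0$. Moreover, for every sufficiently large fixed $A$,
$$\|f\|_{WH_X}\sim\inf\,\sup_{i\in\zz}2^i\Big\|\sum_j\one_{B_{i,j}}\Big\|_X,$$
where the infimum is over all representations $f=A\sum_{i,j}2^ia_{i,j}$ with $L$-atoms $a_{i,j}$ on $B_{i,j}$ and $\sum_j\one_{B_{i,j}}\le A$ for each $i$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{threc} and \ref{thdec}, because the degree in Theorem \ref{thdec} may be as large as we wish. For the second, apply both theorems to $WX$. It remains only to bound the $WX$ quasi-norm of $u:=\sum_{i,j}2^i\one_{B_{i,j}}$ by the supremum $S$ on the right. We have $\{u>A2^k\}\subset\bigcup_{i\ge k}\bigcup_jB_{i,j}$. By Lemma \ref{lex}(iii), $\|\one_{\{u>A2^k\}}\|_X\ls2^{-k}S$, as required.
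\end{proof}

\subsection{Comparison with the Known Spaces}

In the next theorem, two elements of different spaces of distributions are identified if they are sums of the same series of $0$-atoms. All identifications preserve quasi-norms up to constants. We write $\eta_0$ for the wavelet exponent of \cite{syy}.

\begin{theorem}\label{thold}
\begin{enumerate}
\item[\rm(i)] If $p_->\omega/(\omega+\eta)$, then $H_X$ and $WH_X$ do not depend on the polynomial structure.
\item[\rm(ii)] If $\eta\ge\eta_0$ and $p_->\omega/(\omega+\eta_0)$, then $WH_X$ is the space of \cite[Definition 3.2]{syy}. If $X$ also satisfies the hypotheses of the atomic theorem of \cite{yan}, as stated in \cite[Lemma 6.3]{syy}, then $H_X$ is the space of \cite{yan}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be $X$ or $WX$. A \emph{$Y$-series} is a series $\sum_j\lambda_ja_j$ of $0$-atoms with $\sum_j\lambda_j\one_{B_j}\in Y$. By Lemma \ref{lerho} and \eqref{fs}, it makes no difference whether $d$-balls or $\rho$-balls are used. Here $N_X=1$. By Corollary \ref{coat}, $H_Y$ is the set of sums of $Y$-series, with the corresponding quasi-norm.

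The spaces in (ii) have the same description in their own space of distributions. Indeed, \cite[Theorem 5.5 and Lemma 6.3]{syy} decompose their elements into $Y$-series with control of the quasi-norm; for $Y=WX$, use the estimate of $u$ in the preceding proof. Conversely, by \cite[Lemma 5.3]{syy}, their grand maximal function of a $0$-atom on $B$ is $O((\cm\one_B)^{1+\beta/\omega})$, where $\beta<\eta_0$ is the exponent of their test functions and $1+\beta/\omega>1/p_-$. So the proof of Theorem \ref{threc} applies.

It remains to show that the vanishing of a $Y$-series does not depend on the test functions. Let $\alpha:=1$ in (i), and $\alpha:=\eta_0/\eta$ in (ii). Let $\mathcal C$ consist of the boundedly supported functions that are $\alpha$-H\"older for $\rho$. The proof of \eqref{atom}, with $\alpha$ in place of $N$, shows that a $Y$-series defines a functional on $\mathcal C$. By dominated convergence, this functional is continuous along uniformly convergent sequences with bounded H\"older constants and supports in one ball.

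Let $\mathcal T$ be either $\cd$, for any polynomial structure, or, in case (ii), the class of boundedly supported functions that are $\eta_0$-H\"older for $d$. The latter class is dense in the test space of \cite{syy} by \cite[Proposition 2.7]{syy}. We have $\mathcal T\subset\mathcal C$, by \eqref{vol} in the second case. For all $z$ and $s$, the class $\mathcal T$ contains a $C/s$-Lipschitz function between $\one_{B(z,s)}$ and $\one_{B(z,Cs)}$. This follows from (P3), or from \eqref{zeta}, \eqref{vol}, and Lemma \ref{lerho}. Use these functions in \eqref{pu}, with $z$ running over a maximal $s$-separated set. For $\phi\in\mathcal C$, the function $\phi_s:=\sum_z\phi(z)\varphi_z$ belongs to $\mathcal T$ and satisfies
$$|\phi_s-\phi|\ls s^\alpha,\qquad|\phi_s(x)-\phi_s(y)|\ls s^{\alpha-1}\rho(x,y)\quad\text{if }\rho(x,y)\le s.$$
Hence $\phi_s\to\phi$ in the sense above. Thus a $Y$-series vanishes on $\mathcal T$ if and only if it vanishes on $\mathcal C$.
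\end{proof}

\begin{remark}\label{choice}
Part (i) cannot hold for small exponents. The shear $\Psi(x_1,x_2):=(x_1,x_2+|x_1|)$ of $\rr^2$ is bi-Lipschitz and preserves Lebesgue measure. The usual polynomials give the usual spaces $H^p(\rr^2)$, by Corollary \ref{coat} and \cite{la}. Their compositions with $\Psi$ form a second polynomial structure, whose Hardy spaces are the pullbacks of the usual ones. For $p<2/3$, a bounded compactly supported element of the second space annihilates $|x_1|$, while a usual atom need not. So the usual $H^p(\rr^2)$ itself depends on a choice of polynomials. The content of Theorem \ref{main} is that a choice can always be made.
\end{remark}

\section{Real Interpolation}\label{sr}

\begin{theorem}\label{thint}
For every $p_->0$ and $\theta\in(0,1)$,
$$(H_X,L^\infty)_{\theta,\infty}=WH_{X^{1/(1-\theta)}}$$
with equivalent quasi-norms.
\end{theorem}

\begin{proof}
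Let $Y:=WX^{1/(1-\theta)}$ and $f^*:=f^*_{N_X}$. By Corollary \ref{coat}, $\|f\|_{H_Y}\sim\|f^*\|_Y$. By Lemma \ref{lex}(iv), it suffices to compare the $K$-functionals of $f$ and $f^*$.

If $f=f_1+f_2$ with $f_1\in H_X$ and $f_2\in L^\infty$, then $f^*\le f_1^*+C\|f_2\|_{L^\infty}$. Hence
$$K(t,f^*;X,L^\infty)\ls K(t,f;H_X,L^\infty).$$
Conversely, let $f\in H_Y$ and $f^*=u+v$, with $u\in X$ and $\lambda:=\|v\|_{L^\infty}<\infty$. Apply Theorem \ref{thdec} to $Y$, with $M=N_X$ and $L=N_X-1$. The terms of \eqref{dec} with $2^i\le2\lambda$ sum to a function bounded by $C\lambda$. For the other terms,
$$\sum_{2^i>2\lambda}\sum_j2^i\one_{B_{i,j}}\ls f^*\one_{\{f^*>2\lambda\}}\le2|u|.$$
By Theorem \ref{threc}, their sum has $H_X$ quasi-norm at most $C\|u\|_X$. This proves the reverse inequality.
\end{proof}

\begin{remark}
In \cite[Theorem 6.2]{syy}, this identity is proved under \eqref{old} and an additional assumption on an associate space. Neither is needed here.
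\end{remark}

\section{Calder\'on--Zygmund Operators}\label{sc}

\begin{definition}
Let $\nu>0$ and $q\in(1,\infty)$. A bounded linear operator $T$ on $L^q$ is a \emph{Calder\'on--Zygmund operator of order $\nu$} if there is a kernel $K$ such that
$$\osc_{\lceil\nu\rceil}(K(x,\cdot);B(z,r))\ls\frac{r^\nu}{\rho(x,z)^{Q+\nu}}\qquad\text{if }\rho(x,z)\ge2r,$$
and $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x\notin2B$ whenever $f$ is bounded and vanishes outside a ball $B$.
\end{definition}

Such operators exist for every $\nu$. For instance, let $S_s$ be given by \eqref{ker}, and let $D_k:=S_{2^k}-S_{2^{k+1}}$. The kernel of $D_kD_k^*$ is symmetric, has integral zero, and vanishes for $\rho(x,y)\ge2^{k+2}$. In each variable its norm $\|\cdot\|_{N,2^k}$ is $O(2^{-kQ})$ for every $N$. By the Cotlar--Stein lemma, $\sum_k\pm D_kD_k^*$ is bounded on $L^2$, and summing the kernel estimates shows that it has every order.

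\begin{theorem}\label{thcz}
Let $T$ be as above. Suppose that
\begin{equation}\label{end}
\Big\|\sum_j(\cm f_j)^{1+\nu/Q}\Big\|_{WX}\ls\Big\|\sum_j|f_j|^{1+\nu/Q}\Big\|_X.
\end{equation}
Suppose also that, for some $s_0\in(0,1]$,
\begin{equation}\label{loc}
\Big\|\sum_j|\lambda_ju_j|^{s_0}\Big\|_{X^{1/s_0}}\ls\Big\|\sum_j|\lambda_j|^{s_0}\one_{B_j}\Big\|_{X^{1/s_0}}
\end{equation}
whenever $u_j$ vanishes outside $B_j$ and $\|u_j\|_{L^q}\le\mu(B_j)^{1/q}$. Then $\|Tf\|_{WX}\ls\|f\|_{H_X}$ for all $f\in H_X\cap L^q$. In particular, $T$ extends to a bounded operator from $H^p:=H_{L^p}$ to $L^{p,\infty}$ at the critical exponent $p=Q/(Q+\nu)$.
\end{theorem}

\begin{proof}
Take the decomposition \eqref{dec} with $M=N_X$ and $L\ge\max\{N_X,\lceil\nu\rceil\}-1$. Since $\sum_{i,j}2^i|a_{i,j}|\ls f_M^*\ls\cm f\in L^q$, the series converges in $L^q$. Its sum is $f$, because $\cd$ is dense in $L^{q'}$ by the approximation used in the proof of Theorem \ref{thold}. By the moment condition, $|Ta_{i,j}|\ls(\cm\one_{B_{i,j}})^{1+\nu/Q}$ outside $2B_{i,j}$. Hence, almost everywhere,
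$$|Tf|\ls\Big[\sum_{i,j}|2^iTa_{i,j}|^{s_0}\one_{2B_{i,j}}\Big]^{1/s_0}+\sum_{i,j}2^i(\cm\one_{B_{i,j}})^{1+\nu/Q}.$$
Apply \eqref{loc} to the first term and \eqref{end} to the second, and then use the last assertion of Theorem \ref{thdec}.

For $X=L^p$ with $p=Q/(Q+\nu)$, \eqref{end} is the weak type $(1,1)$ vector-valued maximal inequality \cite[Theorem 1.2]{gly}. Condition \eqref{loc} holds with $s_0=p$ by H\"older's inequality. Finally, by Theorem \ref{threc} and dominated convergence, the finite partial sums of \eqref{dec} converge in $H^p$. So $H^p\cap L^q$ is dense in $H^p$.
\end{proof}

\begin{remark}
Conditions \eqref{end} and \eqref{loc} correspond to \cite[Assumption 7.2 and Proposition 4.10]{syy}, and the proof follows that of \cite[Theorem 7.4(i)]{syy}. The critical exponents there satisfy \eqref{old}; here they fill the interval $(0,1)$. We do not treat the stronger target $WH_X$ of \cite[Theorem 7.4(ii)]{syy}.
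\end{remark}

\section{Applications}\label{sap}

\begin{theorem}
Theorems \ref{thmax}, \ref{threc}, \ref{thdec}, and \ref{thint} and Corollary \ref{coat} hold for each of the following spaces $X$:
\begin{enumerate}
\item[\rm(i)] $L^p$, for every $p\in(0,\infty)$;
\item[\rm(ii)] $L^p_w$, for every $p\in(0,\infty)$ and every $w\in A_\infty$;
\item[\rm(iii)] the Orlicz space $L^\Phi$, for every Orlicz function $\Phi$ of positive lower type and finite upper type;
\item[\rm(iv)] $L^{p(\cdot)}$, for every exponent that is globally log-H\"older continuous with respect to $d$ and bounded away from $0$ and $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of these four classes is closed under convexification. In \cite[Section 8]{syy}, Assumption \ref{as} is verified for those of their members whose lower exponent satisfies \eqref{old}. This applies to $X^a$ when $a$ is large. Assumption \ref{as} for $X^a$ implies the same assumption for $X$, with the exponent divided by $a$. The cited results need nothing more.
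\end{proof}

\end{document}
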